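\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pt}{\operatorname{Spec}k}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Fixed points and generators]{Fixed Points and Generators in
Equivariant Algebraic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in full generality, of C.~L.~Liu's theorem that
taking fixed loci is well defined on equivariant double point cobordism.
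It rests on one identity between fractions. We also show that Liu's other
main theorem, a list of generators for the cobordism ring of a finite
abelian group, is false for the group of order five. We prove a corrected
version for all finite abelian groups.
\end{abstract}

\maketitle

\centerline{\sc Contents}
\medskip
\noindent
\S1. Introduction\\
\S2. Notations and assumptions\\
\S3. Geometric equivariant algebraic cobordism $\U_G$\\
\S4. Fixed point map\\
\S5. Generators for the equivariant algebraic cobordism ring\\
References

\section{Introduction}

Since the work of Conner and Floyd \cite{CF}, manifolds with a group action
have been studied up to bordism through their fixed sets. In topology it is
immediate that this makes sense, because the fixed set of a bordism is a
bordism between the fixed sets. Finding manifolds that generate the
equivariant bordism ring is harder. For unitary actions of a group of prime
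order this was done by Kosniowski \cite{Kos}, and a presentation of that ring
was recently given by G\'omez Rend\'on \cite{Go}.

In algebraic geometry there are no boundaries. Levine and Morel \cite{LM}
nevertheless constructed a cobordism theory $\Omega$ in characteristic zero,
whose coefficient ring is the Lazard ring $\LL$. Levine and Pandharipande
\cite{LP} identified it with a theory $\omega$ defined by double point
degenerations. For a finite or connected reductive group $G$, Liu \cite{Li}
defined an equivariant theory $\U_G$ by imposing a generalized double point
relation on smooth $G$-varieties. Related theories are defined through
equivariant formal group laws in \cite{Li2} and, for involutions, through
characteristic numbers in \cite{Ha}.

The paper \cite{Li} has two main theorems, and we treat both. The first is
the following (Theorem \ref{thm:fixed} in the text).

\begin{introthm}[Liu]
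Let $G$ be a finite group or a connected reductive group over a field of
characteristic zero, and let $X$ be a smooth $G$-variety. There is a
homomorphism
$$\F:\U_G(X)\to\omega(X^G),\qquad [Y\to X]\mapsto[Y^G\to X^G].$$
\end{introthm}

The proof in \cite{Li}, the only earlier one we know, has two parts. The
first (Section 3.2 there) derives the generalized relation in $\omega$ from
the extended double point relation and homotopy invariance. The second
(Section 7 there) divides the possible actions along a fixed component into
five cases. In each case it computes the fixed loci of the correction terms
and checks the relation.

We keep two of Liu's ideas. One is to attach to a line bundle either its
first Chern class or $1$, according to the action on its fibers. The other
is induction on the number of divisors. Our observation is that the
push-forward formula of Quillen \cite{Qu} and Vishik \cite{Vi}, written in
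terms of these classes, computes the fixed locus of a projective bundle by
the same expression for every action. The relation then becomes a
cancellation of fractions, which replaces both parts of the earlier proof.

The second main theorem of \cite{Li} concerns a finite abelian group $G$ over
a field $k$ with enough roots of unity. It states that the $\LL$-algebra
$\U_G(\pt)$ is generated by admissible towers of projective bundles and
certain exceptional objects $E_{n,H,H'}$. \emph{This statement is false, so we
cannot reprove it.} For $G=\Z/5$, the genus two curve $w^2=v^5+1$ lies outside
the subalgebra in question (Proposition \ref{prop:counter}). The argument in
\cite[Section 6.4]{Li} breaks down where the strict transform of a singular
complete intersection is identified with the scheme cut out by the pulled
back equations, which is the total transform. We prove the following
replacement under the same hypotheses (Theorem \ref{thm:gen} in the text).

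\begin{introthm}
Let $G$ be finite abelian, and let $k$ be a field of characteristic zero
containing a root of unity whose order is the exponent of $G$. Then the
admissible towers and the Kummer objects generate $\U_G(\pt)$ as an
$\LL$-algebra.
\end{introthm}

The \emph{Kummer objects} are defined as follows. For each subgroup
$H\subseteq G$, fix an isomorphism $G/H\cong\mu_{q_1}\times\cdots\times\mu_{q_a}$.
Take positive integers $n_1,\dots,n_r$, where $r\geq0$, and integers
$0\leq d_{ij}\leq q_i$. Choose nonzero forms $f_1,\dots,f_a$ on
$\P^{n_1}\times\cdots\times\P^{n_r}$, with $f_i$ of multidegree
$(d_{i1},\dots,d_{ir})$. We require their divisors to be smooth and to form,
with the $r$ hyperplanes at infinity, a reduced strict normal crossing
divisor. This holds for general forms. The Kummer object is a smooth
projective $G$-variety equivariantly birational to
$$\{v_1^{q_1}=f_1(x),\ \dots,\ v_a^{q_a}=f_a(x)\}
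\subseteq\A^{n_1+\cdots+n_r}\times\A^a,$$
where $\mu_{q_i}$ scales $v_i$. For each $H$, $(n_j)$ and $(d_{ij})$, one
arbitrary choice of the forms and of the model is enough. Thus there are
finitely many Kummer objects in each dimension. Liu's equations for
$E_{n,G,H}$ are those with $r=1$ and $d_{i1}=q_i$.

The plan of working modulo towers by means of weak factorization comes from
\cite{LM} and \cite{LP}. Its equivariant form and the use of Kummer theory
come from \cite{Li}. We twist line bundles by deformation to the normal cone,
as Lee and Pandharipande do in \cite{LeeP}, and we describe abelian covers by
line bundles and branch divisors in the spirit of \cite{Pa}. The new step is
to show that, modulo towers, the class of a cover depends only on the
ordinary cobordism class of its base with these line bundles. We need neither
the equivariant Chern class operators nor the Grassmannian splitting
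principle of \cite{Li}.

Section 2 fixes notation and states the results we quote. From \cite{Li} we
use only definitions, which are recalled in Section 3. Section 4 proves
Theorem 1. Section 5, which is independent of Section 4, contains the
counterexample and the proof of Theorem 2.

\section{Notations and assumptions}

The field $k$ has characteristic zero. Varieties are reduced and
quasi-projective over $k$, and may be reducible. The group $G$ is finite or
connected reductive, so taking invariants of its representations is exact.
Bundles on a $G$-variety are $G$-linearized. A $G$-variety is
\emph{$G$-irreducible} if $G$ permutes its components transitively. We put
$\P(V)=\operatorname{Proj}\operatorname{Sym}V$, and we write tensor products
of line bundles as products.

A list of smooth divisors, possibly empty or disconnected ones, is
\emph{transverse} if their sum is a reduced strict normal crossing divisor.
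This means that the local equations of those passing through a given point
have independent differentials there. For invariant divisors, $A\sim B$ means
that $A-B$ is the divisor of an invariant rational function.

For Theorem 1 we quote three results.

\medskip
\textbf{(Fix)} \cite[Proposition A.8.10]{CGP}. If $Y$ is a smooth
$G$-variety, the fixed scheme $Y^G$ is smooth, and $T_y(Y^G)=(T_yY)^G$.

\medskip
\textbf{(Cob)} \cite[Theorem 1]{LP}, \cite{LM}. We have $\omega\cong\Omega$,
and $\omega(\pt)=\LL$ is a polynomial ring over $\Z$. For smooth $Z$, the
group $\omega(Z)$ is a commutative $\LL$-algebra, in which a transverse fiber
product represents the product. First Chern classes are nilpotent. They
satisfy $c_1(\O(D))=[D\to Z]$ for a smooth divisor $D$, and
$c_1(LM)=c_1(L)+_Fc_1(M)$, where $F$ is the universal formal group law.

\medskip
\textbf{(Push)} \cite[Theorem 5.30]{Vi}; see also \cite{Qu} and
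\cite[Section 2.1]{HK}. For $h\in\LL[[t]]$, the expression
$$\sum_{i=1}^r\frac{h(t_i)}{\prod_{j\neq i}(t_i-_Ft_j)}$$
lies in $\LL[[t_1,\dots,t_r]]$. If $N_1,\dots,N_r$ are line bundles on a smooth
variety $Z$, its value at $t_i=c_1(N_i)$ is the push-forward of $h(c_1(\O(1)))$
along $\P(\bigoplus N_i)\to Z$.

\medskip
For Theorem 2, where $G$ is finite, we quote three more, besides Bertini's
theorem for base point free linear systems.

\medskip
\textbf{(Res)} \cite[Theorems 3.35 and 3.36]{Ko}. Every variety has a
resolution of singularities by a projective morphism, which is an isomorphism
over the smooth locus and is functorial for smooth morphisms, hence
equivariant. On a smooth $G$-variety, let $J$ be an invariant fractional
ideal, nonzero on each component. After blow-ups along smooth invariant
centers, $J$ generates a sheaf $\O(\sum l_iD_i)$ with the $D_i$ invariant and
transverse. (Principalization gives an invariant strict normal crossing
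divisor. Blowing up its strata in order of increasing dimension makes the
orbit of each component smooth.)

\medskip
\textbf{(WF)} \cite[Theorem 0.3.1]{AKMW}; see also \cite{AT}. Two
equivariantly birational smooth projective $G$-varieties are joined by a
chain of smooth projective $G$-varieties, in which each step is a blow-up or
blow-down along a smooth invariant center.

\medskip
\textbf{(List)} \cite[Section 2, Proposition 11]{LeeP}. Let $\omega_{*,1^r}(k)$
be the group generated by smooth projective varieties $Z$, without action,
carrying an ordered list of $r$ line bundles. Disjoint union is addition. The
relations are the double point relations \eqref{eq:dpr} below, with a list
pulled back to all four terms from the total space. Modulo
$\LL_{>0}\cdot\omega_{*,1^r}(k)$, this group is spanned over $\Z$ by the
varieties $\P^{n_1}\times\cdots\times\P^{n_r}$, $n_j\geq0$, whose $j$-th bundle
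is the pull-back of $\O(1)$ from the $j$-th factor.

\section{Geometric equivariant algebraic cobordism $\U_G$}

\subsection{Generalized double point relation}

Line bundles $L,M$ on a smooth $G$-variety $Y$ determine three varieties over $Y$:
\begin{align*}
P^1(L,M)&=\P(\O\oplus L),\\
P^2(L,M)&=\P(\O\oplus\O(1))\ \text{ over }\ \P(M^{-1}\oplus(LM)^{-1}),\\
P^3(L,M)&=\P(\O\oplus M^{-1}\oplus(LM)^{-1}).
\end{align*}
Define polynomials in variables $X_l,U^p_l$ by $\sigma_1=X_1$, $\theta_1=1$ and
\begin{equation}\label{eq:rec}
\begin{aligned}
\sigma_l&=(1-X_lU^1_{l-1})\,\sigma_{l-1}+X_l\,\theta_{l-1},\\
\theta_l&=\theta_{l-1}-X_l(U^2_l-U^3_l)\,\sigma_{l-1}.
\end{aligned}
\end{equation}
Let $\sigma'_l,\theta'_l$ be the same polynomials in variables $Y_l,V^p_l$, and put
$$\Delta_{n,m}=\sigma_n\theta'_m-\sigma'_m\theta_n.$$
No $X_l$ or $Y_l$ occurs twice in a monomial of $\Delta_{n,m}$. In the notation
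of \cite[Section 3.2]{Li}, we have $\sigma_l=X_1+\cdots+X_l+E^X_l$ and
$\theta_l=1-F^X_l$. This substitution turns the recursion given there into
\eqref{eq:rec}, and it turns $G^X_{n,m}-G^Y_{m,n}$ into $\Delta_{n,m}$.

A \emph{setup} over $X$ is an equivariant projective morphism $Y\to X$, with $Y$
smooth and equidimensional, together with transverse invariant divisors
$A_1,\dots,A_n,B_1,\dots,B_m$ on $Y$ such that $\sum A_i\sim\sum B_j$. Assign to
$X_l$ the divisor $A_l$. Assign to $U^1_{l-1},U^2_l,U^3_l$ the varieties
$P^1,P^2,P^3$ of the pair
\begin{equation}\label{eq:pair}
L=\O(A_1+\cdots+A_{l-1}),\qquad M=\O(A_l).
\end{equation}
Do the same for $Y_l,V^p_l$ with the divisors $B_j$. To a monomial assign the
fiber product of its factors over $Y$, mapped to $X$. The relation
$GDPR(n,m)$ says that the linear combination so assigned to $\Delta_{n,m}$
is zero.

\subsection{Definition and basic properties}

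\begin{defn}[\cite{Li}]
For a smooth $G$-variety $X$, the group $\U_G(X)$ is generated by isomorphism
classes of equivariant projective morphisms $Y\to X$ with $Y$ smooth. Disjoint
union is addition, and the relations are the $GDPR(n,m)$ of all setups over $X$.
\end{defn}

For a setup $A+B\sim C$, with $P^p=P^p(\O(A),\O(B))$, the relation reads
\begin{equation}\label{eq:edpr}
[C]=[A]+[B]-[P^1|_{A\cap B}]+[P^2|_{A\cap B\cap C}]-[P^3|_{A\cap B\cap C}].
\end{equation}
If $A+B$ and $C$ are the fibers of an invariant morphism to $\P^1$ over two
rational points, this is the \emph{double point relation}
\begin{equation}\label{eq:dpr}
[C]=[A]+[B]-[\P(\O\oplus\O(A))|_{A\cap B}].
\end{equation}
Every relation is homogeneous for dimension, and the product of a setup with
a smooth projective equidimensional $G$-variety is a setup. Hence $\U_G(\pt)$
is a graded ring. By \eqref{eq:dpr}, giving varieties the trivial action makes
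it an algebra over $\omega(\pt)=\LL$.

\section{Fixed point map}

Let $Y$ be a smooth $G$-variety and $Z$ a connected component of $Y^G$. For an
equivariant projective morphism $W\to Y$ with $W$ smooth, put
$$\F_Z(W)=[W^G\times_{Y^G}Z\to Z]\in\omega(Z).$$
If $N$ is a line bundle on $Y$, the invariant vectors in $N|_Z$ form a direct
summand, which is $N|_Z$ or $0$ because $Z$ is connected. As in \cite{Li}, we
call $N$ \emph{good} in the first case and \emph{bad} in the second, and we set
$$e(N)=c_1(N|_Z)\ \text{ if $N$ is good},\qquad e(N)=1\ \text{ if $N$ is bad}.$$

\begin{lemma}\label{lem:mult}
Let $D_1,\dots,D_r$ be transverse invariant divisors on $Y$, and let
$Q_1,\dots,Q_s\to Y$ be smooth projective equivariant morphisms. If $W$ is the
fiber product of all of them over $Y$, then
$$\F_Z(W)=\prod_i e(\O(D_i))\prod_j\F_Z(Q_j).$$
\end{lemma}

\begin{proof}
If $\O(D_i)$ is bad, its canonical section, being invariant, vanishes on $Z$.
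So $D_i\cap Z=Z$. At fixed points $z\in Z$ and $q\in Q_j$ over $z$, the
surjections
$$T_zY\to\bigoplus_{D_i\ni z}\O(D_i)|_z,\qquad T_qQ_j\to T_zY$$
remain surjective on invariants. By \textbf{(Fix)}, the $D_i$ with $\O(D_i)$
good therefore cut transverse divisors on $Z$, and $Q_j^G$ is smooth over $Z$.
Fixed schemes commute with fiber products, so \textbf{(Cob)} gives the formula.
\end{proof}

\begin{lemma}\label{lem:key}
Let $L,M$ be line bundles on $Y$. Put $x=e(L)$, $y=e(M)$, $z=e(LM)$ and
$u_p=\F_Z(P^p(L,M))$. Then
\begin{equation}\label{eq:key}
x+y-xy\,u_1=z\,\bigl(1-xy\,(u_2-u_3)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
In order to divide, we lift all terms to the domain $\Lambda=\LL[[s_1,s_2]]$,
which maps to $\omega(Z)$ by $s_1\mapsto c_1(L|_Z)$ and $s_2\mapsto c_1(M|_Z)$.
For a formal monomial $N=L^iM^j$, let $\tau(N)=[i]_F\,s_1+_F[j]_F\,s_2$. Let
$\epsilon(N)$ be $\tau(N)$ if $N$ is good and $1$ if $N$ is bad. Then
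$\epsilon(N)$ lifts $e(N)$, and it is nonzero unless $i=j=0$.

Take distinct monomials $N_1,\dots,N_r$, and put $i,j$ in the same class when
$N_i/N_j$ is good. A fixed point of a projective space is an eigenline. So the
fixed locus of $\P(\bigoplus N_i)$ over $Z$ is the disjoint union, over the
classes $C$, of the pieces $\P(\bigoplus_{i\in C}N_i|_Z)$. Consider an element
of its cobordism ring that equals $h_C(c_1(\O(1)))$ on the piece $C$. By
\textbf{(Push)} on each piece, its push-forward to $Z$ lifts to
\begin{equation}\label{eq:push}
\sum_C\sum_{i\in C}\frac{h_C(\tau(N_i))}{\prod_{j\neq i}\epsilon(N_i/N_j)}
\in\Lambda.
\end{equation}
The product may be taken over all $j\neq i$, since the factors with $j\notin C$
equal $1$.

For $u_1$ and $u_3$ we take $h_C=1$. For $u_2$ we take $N_1=M^{-1}$ and
$N_2=(LM)^{-1}$, and we push forward the fixed locus of $\P(\O\oplus\O(1))$. On
the piece $C$, the group acts on $\O(1)$ as it does on $N_i$ for $i\in C$. If
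this action is trivial, the whole $\P^1$-bundle is fixed, and
$h_C(t)=1/t+1/(-_Ft)$ by \textbf{(Push)}. Otherwise the fixed locus is two
sections, and $h_C=2$. Either way,
$h_C(\tau(N_i))=1/\epsilon(N_i)+1/\epsilon(N_i^{-1})$.

Now let $x,y,z$ denote the values of $\epsilon$ on $L,M,LM$, and let
$\bar x,\bar y,\bar z$ be its values on their inverses. Formula \eqref{eq:push}
gives the lifts
\begin{gather*}
u_1=\frac1x+\frac1{\bar x},\qquad
u_2=\frac1x\Bigl(\frac1y+\frac1{\bar y}\Bigr)
   +\frac1{\bar x}\Bigl(\frac1z+\frac1{\bar z}\Bigr),\\
u_3=\frac1{yz}+\frac1{x\bar y}+\frac1{\bar x\bar z}.
\end{gather*}
Hence $u_2-u_3=1/(xy)+1/(\bar xz)-1/(yz)$, and both sides of \eqref{eq:key}
equal $x-xy/\bar x$. So \eqref{eq:key} holds in $\Lambda$, and therefore in
$\omega(Z)$.
\end{proof}

\begin{thm}\label{thm:fixed}
For every smooth $G$-variety $X$, the rule $[Y\to X]\mapsto[Y^G\to X^G]$ gives
a homomorphism $\F:\U_G(X)\to\omega(X^G)$.
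\end{thm}

\begin{proof}
The variety $Y^G$ is smooth, and it is projective over $X^G$. So the rule makes
sense on generators, and it is additive. Take a setup $Y\to X$. The image of
its relation is the sum, over the components $Z$ of $Y^G$, of the push-forwards
to $X^G$ of its images under $\F_Z$. We show that each of these is zero.

By Lemma \ref{lem:mult}, the image under $\F_Z$ is $\rho(\Delta_{n,m})$, where
$\rho$ is the ring homomorphism to $\omega(Z)$ that sends each variable to
$\F_Z$ of the variety assigned to it. In particular $\rho(X_l)=e(\O(A_l))$. We
claim that
$$\rho(\sigma_l)=e(\O(A_1+\cdots+A_l))\,\rho(\theta_l).$$
This is clear for $l=1$. Assume it for $l-1$, and use the notation of Lemma
\ref{lem:key} for the pair \eqref{eq:pair}. Then \eqref{eq:rec} gives
$$\rho(\sigma_l)=(x+y-xyu_1)\,\rho(\theta_{l-1}),\qquad
\rho(\theta_l)=(1-xy(u_2-u_3))\,\rho(\theta_{l-1}),$$
and \eqref{eq:key} proves the claim. Likewise
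$\rho(\sigma'_m)=e(\O(\sum B_j))\,\rho(\theta'_m)$. Since
$\O(\sum A_i)\cong\O(\sum B_j)$ equivariantly, we get
$\rho(\sigma_n\theta'_m-\sigma'_m\theta_n)=0$.
\end{proof}

\section{Generators for the equivariant algebraic cobordism ring}

In this section $G$ and $k$ are as in Theorem 2, so every representation of $G$
is a sum of characters. We write $\U=\U_G(\pt)$, graded by dimension.

\begin{defn}
A \emph{tower} over a smooth $G$-variety $S$ is a sequence
$P=P_m\to\cdots\to P_0=S$ in which $P_{i+1}$ is the projective bundle of a
direct sum of bundles
$$V\otimes\O_{P_1}(l_1)\otimes\cdots\otimes\O_{P_i}(l_i),$$
each $V$ being pulled back from $S$. The bundles $V$, counted once for each
occurrence, are the \emph{coefficients} of the tower.
\end{defn}

Over $\pt$ the coefficients split into characters. So the towers over $\pt$ are
exactly the \emph{admissible towers} over $\pt$ of \cite{Li}.

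\subsection{A counterexample}

Let $G=\mu_5\cong\Z/5$. The exceptional objects of dimension one in \cite{Li}
are $\P^1$ with the trivial action, $G\times\P^1$, and the smooth plane quintics
$v^5=g(x_0,x_1)$, where $G$ scales $v$. We allow every nontrivial character for
this last action.

\begin{prop}\label{prop:counter}
Let $C_0$ be the smooth projective curve $w^2=v^5+1$, with $G=\mu_5$ scaling $v$.
Then $[C_0]$ is not in the $\LL$-subalgebra of $\U$ generated by the admissible
towers and the exceptional objects of \cite{Li}.
\end{prop}

\begin{proof}
Fix a nontrivial character $\chi$. For a smooth projective $G$-curve $C$, let
$\nu(C)$ be the number of geometric fixed points with tangent character $\chi$,
minus the number with tangent character $\chi^{-1}$. Note that $\nu$ vanishes on
a projective line with a linear action.

\medskip
\emph{Claim: $\nu$ defines a homomorphism $\U_1\to\Z$.}

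We may assume that $k$ is algebraically closed. A relation in $\U_1$ comes from
transverse invariant curves $A_i,B_j$ on a smooth projective surface $Y$, with
$\sum A_i-\sum B_j=\dv f$ and $f$ invariant. Triple intersections are empty, so
the terms other than the $A_i$ and $B_j$ are $\P^1$-bundles over finite sets.
On these $\nu$ vanishes. It remains to show that $\sum\nu(A_i)-\sum\nu(B_j)=0$.

The bundle $\O(\sum A_i-\sum B_j)$ is equivariantly trivial. Hence:
\begin{itemize}
\item[$(*)$] At a fixed point, the product of the normal characters of the $A_i$
through it equals the corresponding product for the $B_j$.
\end{itemize}
We show that each component $Z$ of $Y^G$ contributes zero. If $Z$ is a surface,
all tangent characters along it are trivial.

If $Z$ is a point, both characters of its tangent plane are nontrivial. By
$(*)$, it lies on none of the curves or on two. In the latter case the normal
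character of each curve is the tangent character of the other. By $(*)$, these
characters are inverse if the curves have the same sign in $\dv f$, and equal if
they have opposite signs. In both cases the contributions cancel.

If $Z$ is a curve, its normal character $\psi$ is nontrivial. By $(*)$ at a
general point, $Z$ lies in no $A_i$ or $B_j$. The intersections $A_i\cap Z$ and
$B_j\cap Z$ are reduced by \textbf{(Fix)}. So these curves meet $Z$
transversely, with tangent character $\psi$. The contributions cancel because
$\dv(f|_Z)$ has degree zero. \hfill$\triangle$

\medskip
A one-dimensional tower is a projective line with a linear action. So $\nu$
vanishes on it, as it does on $\LL_1$ and on $G\times\P^1$. The fixed points of
the quintic are the five points with $v=0$. They have the same tangent
character, so $\nu$ is $0$ or $\pm5$ there. For a zero-dimensional $S$, we have
$\nu(S\times C)=|S^G(\bar k)|\,\nu(C)$. Thus $\nu$ is divisible by $5$ on the
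part of dimension one of the subalgebra.

The curve $C_0$ has three fixed points. At $(v,w)=(0,\pm1)$ a local parameter
is $v$, and at infinity a local parameter is $v^2/w$. The tangent characters are
therefore $\psi,\psi,\psi^2$, with $\psi$ of order five. For $\chi=\psi^2$ we get
$\nu(C_0)=1$.
\end{proof}

\subsection{Reduction of towers}

We return to an arbitrary finite abelian $G$. Let $I\subseteq\U$ be the ideal
generated by $\LL_{>0}$ and the admissible towers of positive dimension.

Let $S$ be smooth, projective and $G$-irreducible, and let $C\subsetneq S$ be a
smooth, closed, $G$-irreducible subvariety with normal bundle $\mathcal N$. Let
$W$ be the blow-up of $S\times\P^1$ along $C\times0$. Its fiber over $\infty$ is
$S$. Its fiber over $0$ is the union of the blow-up $\tilde S$ of $S$ along $C$
and the exceptional divisor $E=\P(\mathcal N^\vee\oplus\O)$. These meet in
$E'=\P(\mathcal N^\vee)$.

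Let $Q\to W$ be a tower whose coefficients have the form $V(lE)$, with $V$ pulled
back from $S$. By \eqref{eq:dpr},
\begin{equation}\label{eq:cone}
[Q|_S]-[Q|_{\tilde S}]=[Q|_E]-[\P(\O\oplus\O(E))\times_WQ|_{E'}].
\end{equation}
Since $\O(E)$ restricts to $\O(-1)$ on $E$ and on $E'$, both terms on the right
are towers over $C$ of positive relative dimension.

\begin{prop}\label{prop:tower}
If $P$ is a tower of positive relative dimension over a smooth projective
$G$-variety $S$, then $[P]\in I$.
\end{prop}

\begin{proof}
We may assume that $S$ is $G$-irreducible, and we use induction on $\dim S$. The
following operations preserve $[P]$ modulo $I$.
\begin{itemize}
\item[(a)] Pull the tower back to the blow-up of a smooth invariant center.
\item[(b)] Replace one coefficient $V$ by $V(lC)$, where $C$ is a smooth
invariant divisor.
\item[(c)] Replace a coefficient $V$ by two coefficients $V',V''$, given an exact
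sequence of bundles $0\to V'\to V\to V''\to0$.
\end{itemize}
Indeed, (a) and (b) follow from \eqref{eq:cone}, applied to one orbit of
components at a time, since its right side lies in $I$ by induction. For (b),
note that $\tilde S=S$ and $E'=C$. For (c), embed $V'$ in $V\oplus V'(1)$ over
$S\times\P^1$, using the inclusion and a section of $\O(1)$ vanishing at $0$. The
quotient is a bundle that restricts to $V$ over $\infty$ and to $V''\oplus V'$
over $0$. Use it as a coefficient in place of $V$, and apply \eqref{eq:dpr} with
$B$ empty.

Let $V$ be a nonzero coefficient. Choose an eigenvector of $G$ among the rational
sections of $V^\vee$. It is nonzero on every component of $S$, and it gives a
surjection $V\to J\otimes\chi$, with $J$ an invariant fractional ideal and $\chi$
a character. By \textbf{(Res)} and (a), we may assume that $J=\O(\sum l_iD_i)$ with
the $D_i$ smooth and invariant. By (c) and (b), we may then replace $V$ by $\chi$
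and a bundle of smaller rank. After finitely many steps all coefficients are
characters. The tower is then the product of its base with an admissible tower of
positive dimension. If $\dim S=0$, only (c) is used, which starts the induction.
\end{proof}

\begin{cor}\label{cor:bir}
Equivariantly birational smooth projective $G$-varieties have the same class in
$\U/I$. For a setup $A+B\sim C$ over $\pt$, we have $[C]=[A]+[B]$ in $\U/I$.
\end{cor}

\begin{proof}
For the first statement, use \textbf{(WF)}, formula \eqref{eq:cone} with $Q=W$,
and Proposition \ref{prop:tower}. For the second, apply the proposition to the
last three terms of \eqref{eq:edpr}.
\end{proof}

\subsection{Kummer covers}

Fix a quotient $G/H\cong\mu_{q_1}\times\cdots\times\mu_{q_a}$. Let $Z$ be a smooth
projective variety with trivial action, and let $g=(g_1,\dots,g_a)$ be rational
functions, nonzero on each component. Over the open set where they are units, the
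equations $v_i^{q_i}=g_i$ define a $G/H$-torsor. We write
$$\cl{Z,g}\in\U/I$$
for the class of a smooth projective equivariant model of this cover. By Corollary
\ref{cor:bir}, it depends only on the birational class of $(Z,g)$.

\begin{lemma}\label{lem:ruled}
Let $t$ be the coordinate on $\P^1$. If $g_i=t^{w_i}g'_i$, with $w_i\in\Z$ and
$g'_i$ a function on $Z$, then $\cl{Z\times\P^1,g}=0$.
\end{lemma}

\begin{proof}
Take a dense affine open $U\subseteq Z$ on which the $g'_i$ are units. Let $R$ be
the coordinate ring of the cover over $U\times\mathbb G_m$. Grade it by
$\deg\O(U)=0$, $\deg t=1$ and $\deg v_i=w_i/q_i$. The degrees form an infinite cyclic
group, generated by the degree of some Laurent monomial $u$ in $t$ and the $v_i$.
As $u$ is a homogeneous unit, $R=R_0[u^{\pm1}]$. The group preserves $R_0$ and
scales $u$. So the cover has a model $S\times\P(1\oplus\chi)$, whose class lies
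in $I$.
\end{proof}

\begin{lemma}\label{lem:add}
Let $A,B,C,D_1,\dots,D_r$ be transverse divisors on a smooth projective variety $W$
with trivial action. Suppose that $A+B\sim C$ and that each $\dv g_i$ is supported
on $D=\bigcup D_j$. Then
$$\cl{C,g}=\cl{A,g}+\cl{B,g}.$$
\end{lemma}

\begin{proof}
Let $\hat W$ be the normalization of $W$ in the cover, and let $\tilde W$ be its
resolution given by \textbf{(Res)}. Near a closed point of $W$, choose an \'etale
map to $\A^b\times\A^c$ under which the $D_j$ through the point are the coordinate
hyperplanes of $\A^b$, and those of $A,B,C$ through the point are coordinate
hyperplanes of $\A^c$. Each $g_i$ is a unit times a Laurent monomial in the first $b$
coordinates. On an \'etale neighborhood, this unit is a $q_i$-th power.

Normalization commutes with smooth base change. So, over this neighborhood, $\hat W$
is the pull-back of $T\times\A^c$, where $T$ is a normal finite cover of $\A^b$. By
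functoriality, $\tilde W$ is the pull-back of $\tilde T\times\A^c$. Hence the
preimages of $A,B,C$ in $\tilde W$ are transverse invariant divisors, and none of
their components lies over $D$. They are thus smooth projective models of the covers
of $A,B,C$. They form a setup, so Corollary \ref{cor:bir} applies.
\end{proof}

A \emph{transverse system} for a list of line bundles is a choice of rational
sections $s_j$, with $\dv s_j=A_j-B_j$, such that all the $A_j$ and $B_j$ together
are transverse. Such systems exist by Bertini's theorem: take quotients of general
sections of very ample bundles.

Fix an $a\times r$ integer matrix $d=(d_{ij})$. Given line bundles $L_1,\dots,L_r$ on
$Z$, put $L_{r+i}=\prod_{j\leq r}L_j^{d_{ij}}$ for $1\leq i\leq a$. A transverse system
$s_1,\dots,s_{r+a}$ for the extended list gives rational functions
\begin{equation}\label{eq:g}
g_i=s_{r+i}\Big/\prod_{j\leq r}s_j^{d_{ij}}.
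\end{equation}

\begin{lemma}\label{lem:move}
The class $\Phi_d(Z;L_1,\dots,L_r)=\cl{Z,g}$ is independent of the transverse system.
\end{lemma}

\begin{proof}
Fix $j$ and a sufficiently ample line bundle $N$. We show that the class is unchanged
when $s_j$ is replaced by $\alpha'/\beta'$, for general sections $\alpha'$ of $L_jN$ and
$\beta'$ of $N$. This suffices. The new system is again transverse, and one general
choice serves for two given systems, so these can be made equal one index at a time.

Write $s_j=\alpha/\beta$, where the sections $\alpha,\beta$ cut out $A_j,B_j$. On
$\pi:W=\P(\O\oplus L_j^{-1})\to Z$, let $x$ and $y$ be the tautological sections of
$\O(1)$ and $\pi^*L_j(1)$. Define $\tilde g$ on $W$ by putting $y/x$ in place of $s_j$
in \eqref{eq:g}. Its zeros and poles lie on the transverse divisors
\begin{equation}\label{eq:branch}
\{x=0\},\quad\{y=0\},\quad\pi^{-1}A_l,\quad\pi^{-1}B_l\qquad(l\neq j).
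\end{equation}
The divisor $\Gamma=\{\beta y=\alpha x\}$ maps birationally to $Z$, and $y/x=s_j$ on it.
So $\cl{\Gamma,\tilde g}=\cl{Z,g}$. In the same way, $\Gamma'=\{\beta'y=\alpha'x\}$ gives
the class of the new system.

The list \eqref{eq:branch} stays transverse when $\Gamma$ is added. By symmetry we check
this in the chart $x=1$, where the equation of $\Gamma$ has differential
$\beta\,dy+y\,d\beta-d\alpha$. At a point of $\Gamma$ with $\alpha\neq0$, both $\beta$ and
$y$ are nonzero, and the term $\beta\,dy$ gives independence. At a point with $\alpha=0$,
either $y=0$ or $\beta=0$. The term $d\alpha$ then gives independence, because the system
is transverse.

Let $\Theta$ be the preimage in $W$ of a general member of $|N(-B_j)|$. Then
$\Gamma+\Theta\sim\Gamma'$. Since $\Theta$ and $\Gamma'$ are general members of base point
free systems, they can be added to the transverse list too. Lemma \ref{lem:add} gives
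$$\cl{\Gamma',\tilde g}=\cl{\Gamma,\tilde g}+\cl{\Theta,\tilde g}.$$
The last term is zero by Lemma \ref{lem:ruled}, as each $\tilde g_i$ is a monomial in the
fiber coordinate times a function on the base.
\end{proof}

\begin{prop}\label{prop:phi}
$\Phi_d$ defines a homomorphism $\omega_{*,1^r}(k)\to\U/I$ that vanishes on
$\LL_{>0}\cdot\omega_{*,1^r}(k)$.
\end{prop}

\begin{proof}
Take a double point degeneration with fibers $A+B$ and $C$, and a list of line bundles on
its total space. Choose a system whose divisors are transverse together with $A,B,C$. It
restricts to transverse systems on $A,B,C$ and $A\cap B$. By Lemma \ref{lem:add},
$\Phi_d(C)=\Phi_d(A)+\Phi_d(B)$. On the $\P^1$-bundle over $A\cap B$, use the system pulled
back from $A\cap B$. Lemma \ref{lem:ruled}, with all $w_i=0$, shows that $\Phi_d$ vanishes
there. So $\Phi_d$ respects \eqref{eq:dpr}.

For a list pulled back from $Z$ to $S\times Z$, pulling back a system gives
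$\Phi_d(S\times Z)=[S]\,\Phi_d(Z)$. This is zero in $\U/I$ when $[S]\in\LL_{>0}$.
\end{proof}

\subsection{Generators for $\U_G(\pt)$}

\begin{thm}\label{thm:gen}
The Kummer objects span the abelian group $\U/I$. Together with the admissible towers,
they generate $\U$ as an $\LL$-algebra.
\end{thm}

\begin{proof}
The second statement follows from the first by induction on dimension, since the
generators of $I$ have positive dimension.

Let $Y$ be smooth, projective and $G$-irreducible, and let $H$ be the kernel of the action.
As $G$ is abelian, an element that acts trivially on one component acts trivially on all of
them. So $Y\to Y/G$ is generically a $G/H$-torsor. By Kummer theory, $[Y]=\cl{Z,g}$ in $\U/I$,
for a smooth projective model $Z$ of $Y/G$ and some $g$. By \textbf{(Res)}, we may assume that
all the $\dv g_i$ are supported on transverse prime divisors $D_1,\dots,D_m$. Dividing with
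remainder, write
$$-\dv g_i=\sum_{j\leq m}d_{ij}D_j+q_iD_{m+i},\qquad 0\leq d_{ij}<q_i,$$
for some divisors $D_{m+i}$.

Multiplying $g_i$ by a $q_i$-th power does not change the cover birationally, and it moves
$D_{m+i}$ in its linear equivalence class. So we may take each $D_{m+i}$ to be a difference of
general very ample divisors. Put $r=m+a$ and $d_{i,m+l}=q_i\delta_{il}$. For $j\leq r$, let
$s_j$ be the canonical rational section of $L_j=\O(D_j)$. The sections
$s_{r+i}=g_i\prod_{j\leq r}s_j^{d_{ij}}$ have no zeros or poles. Hence $s_1,\dots,s_{r+a}$ is a
transverse system satisfying \eqref{eq:g}, and in $\U/I$ we have
$$[Y]=\Phi_d(Z;L_1,\dots,L_r),\qquad 0\leq d_{ij}\leq q_i.$$

By Proposition \ref{prop:phi} and \textbf{(List)}, this class is an integer combination of the
values of $\Phi_d$ on products $\P^{n_1}\times\cdots\times\P^{n_r}$ with their standard lists.
By Lemma \ref{lem:move}, any transverse system computes such a value. For $n_j=0$, take $s_j=1$
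and omit the factor. For $n_j>0$, let $s_j$ be the equation of the hyperplane at infinity. Let
$s_{r+i}$ be the form $f_i$ chosen in the definition of the Kummer object. Then \eqref{eq:g}
becomes $g_i=f_i(x)$ on affine space, so the value is the class of that Kummer object.
\end{proof}

\end{document}
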